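# Three-voter Kemeny aggregation is NP-hard: a short reduction from Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peters and, independently, Madarasi proved in July 2026 that Kemeny rank aggregation is NP-hard for three voters. We give a shorter, self-contained proof by a direct reduction from Vertex Cover. Each vertex becomes a Condorcet cycle with one member split in two, and each edge becomes one weighted candidate. As in the earlier proofs, every pair of candidates is split two to one.

## 1. Introduction

A *ranking* is a linear order of a finite set of candidates, written from left to right. The *Kendall tau distance* between two rankings is the number of pairs that they order differently. In **Kemeny Score** we are given rankings, called *voters*, and an integer threshold. The question is whether some ranking has total distance to the voters at most the threshold.

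**Theorem** (Peters [10], Madarasi [9]). *Kemeny Score is NP-complete for three voters, even if no pair of candidates is ordered unanimously.*

### Previous work

Bartholdi, Tovey and Trick [3] proved hardness for an unbounded number of voters. Dwork, Kumar, Naor and Sivakumar [7] proved it for four voters (with a correction in [4]) and asked about three. Bachmeier et al. [2] proved it for seven voters, building on Conitzer [6]. To our knowledge there are two proofs for three voters.

- Peters [10] reduces from Max Cut on graphs padded to have "long even edges". He uses six blocks of candidates per vertex, in a gadget designed with a SAT solver, and two differently placed candidates per edge. The proof classifies the optimal orders of the gadget using six triangles, and then tabulates 56 insertion costs.
- Madarasi [9] reduces from Max Cut on 4-regular graphs, which he first shows to be hard. He uses six gadget blocks and six padding blocks per vertex, and one candidate per edge. The proof also classifies the optimal orders of the gadget, and transforms arbitrary rankings into a normal form. His paper contains many further results, including reductions from independent-set problems to the winner and recognition problems.

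### What is new

Our contribution is a simpler proof of the same theorem. Both earlier proofs build a gadget with exactly two optimal orders and force every vertex into one of them. For Vertex Cover much less is needed: *any order of a gadget that helps an incident edge must pay a small surcharge.* A slightly unbalanced Condorcet cycle has this property, for a reason that takes a few lines (Lemma 2).

As a result, we use four blocks per vertex and take the input graph as it is. We need no padding, no classification of optimal orders and no table of insertion costs. The only result we use without proof is the NP-hardness of Vertex Cover [8]: deciding whether a given graph has a set of at most $k$ vertices meeting every edge.

We keep three ideas from earlier work. Heavy gadgets combined with light candidates, whose mutual order is negligible, go back to Conitzer [6]. So does the cloning principle of Lemma 1, whose averaging proof is sketched in [10]. From Peters [10] we take the placement of an edge at its two endpoints by two voters, and at its midpoint by a third voter who lists the gadgets in reverse, together with the observation that this avoids unanimous pairs.

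## 2. Weighted candidates

Given three voters, write $a\to b$, and say that $a$ *beats* $b$, if at least two voters put $a$ before $b$. The arc $a\to b$ is *backward* in a ranking that puts $b$ before $a$.

Suppose that there are $N$ candidates and no pair is unanimous. Each pair contributes 2 to the total distance if its arc is backward, and 1 otherwise. Hence

$$\text{total distance}=\binom N2+\text{number of backward arcs}. \tag{1}$$

It therefore suffices to prove that minimizing the number of backward arcs is hard. On such inputs, this number is exactly the objective $\mathrm{Kemeny}_2$ in which [10] states the theorem.

We will give each candidate $a$ a positive integer weight $w(a)$. The *cost* of a ranking is the sum of $w(a)w(b)$ over its backward arcs $a\to b$.

To remove the weights, replace each $a$ by $w(a)$ consecutive *clones*. Voters 1 and 2 list the clones in one order, and voter 3 lists them in the opposite order. This creates no unanimous pair if there was none before.

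**Lemma 1.** *The minimum number of backward arcs after cloning equals the minimum cost before cloning.*

*Proof.* Given a ranking of cost $t$, replace each candidate by its clones in voter 1's order. The result has exactly $t$ backward arcs.

Conversely, take a ranking of the clones with $t$ backward arcs, of which $t_{ab}$ go from clones of $a$ to clones of $b$. Choose one clone of each candidate, uniformly and independently. In the induced ranking of the original candidates, an arc $a\to b$ is backward with probability $t_{ab}/(w(a)w(b))$. The expected cost is $\sum_{a\to b}t_{ab}\le t$, so some ranking costs at most $t$. ∎

## 3. The construction

Let $(G,k)$ be an instance of Vertex Cover, where $G$ is a simple graph with vertices $1,\dots,n$ and $m$ edges. We may assume that $m\ge1$ and $0\le k<n$. We write edges as $ij$ with $i<j$. Put

$$M=2(n+m)^2,\qquad W=2M-1.$$

**Candidates.** Each vertex $u$ has a *gadget* $V_u=\{\ell_u,r_u,x_u,y_u\}$ of four *vertex candidates*. The candidates $\ell_u,r_u$ have weight $M$, and $x_u,y_u$ have weight $W$. Each edge is itself a candidate, of weight 2.

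**Voters.** Let $L_u$, $R_u$ and $S_t$ list, in any order, the edges $ij$ with $i=u$, with $j=u$, and with $i+j=t$, respectively. Each voter is a concatenation of $n$ segments:

$$
\begin{array}{lll}
\text{voter 1:}\quad & \ell_u\;L_u\;r_u\;x_u\;y_u & \quad\text{for } u=1,2,\dots,n;\\[2pt]
\text{voter 2:} & x_u\;y_u\;\ell_u\;R_u\;r_u & \quad\text{for } u=1,2,\dots,n;\\[2pt]
\text{voter 3:} & y_u\;r_u\;S_{2u}\;\ell_u\;x_u\;S_{2u-1} & \quad\text{for } u=n,n-1,\dots,1.
\end{array}
$$

We now read off the majority relation and check that no pair is unanimous.

*Two vertex candidates.* If $u<v$, then all of $V_u$ beats all of $V_v$. Inside a gadget we have $\ell_u\to r_u$ and the Condorcet cycle

$$\{\ell_u,r_u\}\to x_u\to y_u\to\{\ell_u,r_u\}.$$

All these majorities are two to one.

*An edge $e=ij$ and a gadget $V_u$.* Let $q=(i+j)/2$. Voter 3 puts $V_u$ before $e$ if $u>q$, and after $e$ if $u<q$. This gives three cases.

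- **(a)** If $u<i$ then $V_u\to e$, and if $u>j$ then $e\to V_u$. Here voters 1 and 2 outvote voter 3.
- **(b)** On $V_i$, voters 2 and 3 cancel and voter 1 decides: only $\ell_i$ beats $e$. On $V_j$, voters 1 and 3 cancel and voter 2 decides: only $r_j$ is beaten by $e$.
- **(c)** If $i<u<j$, voters 1 and 2 cancel and voter 3 decides. Thus $e\to V_u$ for $u<q$, and $V_u\to e$ for $u>q$. If $q$ is an integer, then $\{y_q,r_q\}\to e\to\{\ell_q,x_q\}$.

*Two edges.* If voters 1 and 2 both put $ij$ before another edge $i'j'$, then $i\le i'$ and $j\le j'$. Hence $i+j<i'+j'$, and voter 3 disagrees with them. We will not need the directions of these arcs.

## 4. The cost of a vertex and of an edge

Call an order of $V_u$ *open* if it begins with $\ell_u$ or ends with $r_u$.

**Lemma 2.** *Every order of $V_u$ costs at least $W^2$, and every open order costs at least $W^2+W$. These bounds are attained by $y_u\ell_ur_ux_u$ and $\ell_ux_uy_ur_u$, respectively.*

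*Proof.* We omit the subscripts. If $x$ precedes $y$, then each of the paths $y\to\ell\to x$ and $y\to r\to x$ contains a backward arc. These two arcs cost $2MW=W^2+W$.

If $y$ precedes $x$, then the arc $x\to y$ costs $W^2$. In an open order, $y\to\ell$ or $r\to x$ is also backward, which adds $MW\ge W$.

Finally, the only backward arc of $y\ell rx$ is $x\to y$, and those of $\ell xyr$ are $y\to\ell$ and $r\to x$. ∎

For an edge $e=ij$, put $c_e=(j-i+1)(M+W)$. This is half the weight of $V_i\cup\dots\cup V_j$.

**Lemma 3.** *Rank the gadgets in the order $V_1V_2\cdots V_n$, with any order inside each gadget. Insert an edge $e=ij$, and let $f$ be the total weight of the vertex candidates joined to $e$ by a backward arc. The minimum of $f$ over all positions of $e$ is $c_e-M$ if $V_i$ begins with $\ell_i$ or $V_j$ ends with $r_j$. Otherwise it is $c_e$.*

*Proof.* By (b) and (c), the candidates that beat $e$ carry exactly half the weight of $V_i\cup\dots\cup V_j$. So by (a), we have $f=c_e$ when $e$ is immediately before $V_i$ or immediately after $V_j$, and $f>c_e$ further out.

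Start immediately before $V_i$ and slide $e$ to the right through the gadgets $V_u$ with $i\le u\le q$. Passing a candidate $z$ lowers $f$ by $w(z)$ if $z\to e$, and raises $f$ by $w(z)$ otherwise.

Within $V_i$, passing $\ell_i$ lowers $f$ by $M$, and passing any other candidate raises it by at least $M$. So $f<c_e$ exactly when $\ell_i$ is the only candidate passed so far, and then $f=c_e-M$. After all of $V_i$ has been passed, $f=c_e+2W$. In the rest of the slide only $y_q$ and $r_q$ can lower $f$ (when $q$ is an integer). They weigh $M+W\le2W$ together, so $f$ stays at least $c_e$.

Symmetrically, start immediately after $V_j$ and slide $e$ to the left through the gadgets $V_u$ with $j\ge u\ge q$. Now the candidates that lower $f$ are $r_j$ and, when $q$ is an integer, $\ell_q$ and $x_q$. By the same argument, $f<c_e$ exactly when $r_j$ is the only candidate passed so far, and then $f=c_e-M$.

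The two slides visit every position between their starting points. ∎

## 5. Proof of the theorem

Membership in NP is clear. For hardness, put

$$B=nW^2+2\sum_{e}(c_e-M).$$

We claim that *$G$ has a vertex cover of size at most $k$ if and only if some ranking costs less than $B+(k+1)W$.*

**From a cover to a ranking.** Let $U$ be a vertex cover with $|U|\le k$. Rank the gadgets as $V_1\cdots V_n$. Order $V_u$ as $\ell_ux_uy_ur_u$ if $u\in U$, and as $y_u\ell_ur_ux_u$ otherwise. By Lemma 2, the arcs among vertex candidates cost $nW^2+|U|W$.

Every edge $e$ has an endpoint $u\in U$, and $V_u$ both begins with $\ell_u$ and ends with $r_u$. By Lemma 3, we can insert $e$, which has weight 2, at cost $2(c_e-M)$ against the vertex candidates. Edges inserted in the same gap are ordered arbitrarily. The arcs between edges cost at most $4\binom m2<W$. The total is less than $B+(k+1)W$.

**From a ranking to a cover.** Take a ranking of cost less than $B+(k+1)W$. Since $c_e\le3nM$, $(k+1)W\le2nM$ and $M\ge8mn$, we have

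$$B+(k+1)W\;\le\; nW^2+6mnM+2nM\;\le\; nW^2+M^2.$$

The arcs inside the gadgets cost at least $nW^2$ by Lemma 2, and a backward arc between two gadgets would add at least $M^2$. So there is no such arc, and the gadgets appear in the order $V_1\cdots V_n$.

Let $U$ be the set of vertices whose gadgets are in an open order, and let $s$ be the number of edges with no endpoint in $U$. By Lemma 2, the gadgets cost at least $nW^2+|U|W$. By Lemma 3, every edge $e$ costs at least $2(c_e-M)$ against the vertex candidates, and at least $2c_e$ if it has no endpoint in $U$. The cost of the ranking is therefore at least

$$B+|U|W+2Ms\;\ge\;B+(|U|+s)W.$$

Hence $|U|+s\le k$. Adding to $U$ one endpoint of each of the $s$ uncovered edges gives a vertex cover of size at most $k$. This proves the claim.

**Removing the weights.** Cloning produces, in polynomial time, three rankings of $N=2n(M+W)+2m$ candidates with no unanimous pair. By the claim, Lemma 1 and (1), $G$ has a vertex cover of size at most $k$ if and only if some ranking has total distance at most

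$$\binom N2+B+(k+1)W-1$$

to these three rankings. ∎

**Remark.** Adding two mutually reversed voters adds $\binom N2$ to every total distance, so hardness follows for every fixed odd number of voters at least three. By (1), the proof also reproves the NP-hardness of minimum feedback arc set in tournaments [1, 5, 6].
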